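\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{re}[thm]{Result}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ep}{\varepsilon}

\title{Weighing Matrices Invariant under Groups\\ of Odd Prime Power Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and $e\ge1$. We prove that a finite $p$-group $G$, abelian or not, has an invariant weighing matrix of weight $p^{2e}$ if and only if $|G|>p^{2e}$ and $G$ has no cyclic quotient of order greater than $|G|/p^e$.
For an arbitrary abelian group $G$ and an arbitrary square weight $n$, we prove that Turyn's exponent bound is sufficient for existence once $|G|/n$ reaches an explicit constant depending only on the prime divisors of $n$. In the self-conjugate case, this leaves only finitely many abelian groups undecided for each weight.
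\end{abstract}

\noindent
{\bf 2020 Mathematics Subject Classification: 05B10, 05B20, 20D15}\\[2mm]
{\bf Keywords: weighing matrices, perfect ternary arrays, $p$-groups, exponent bound, relative difference sets}

\section{Introduction}

A \textbf{weighing matrix} $W(v,n)$ is a $v\times v$ matrix over $\{0,\pm1\}$ with pairwise orthogonal rows, each having $n\ge1$ nonzero entries. It is \textbf{$G$-invariant} if its rows and columns are indexed by a group $G$ and its $(f,h)$ entry depends only on $fh^{-1}$. When such a matrix exists, we say that $G$ \textbf{admits weight} $n$. This forces $n$ to be a square. The basic problem of the subject is to decide which groups admit which weights.

\medskip

For abelian groups these matrices are the perfect ternary arrays surveyed in \cite{ArasuDillon}. Arasu and Hollon \cite{ArasuHollon} tabulated the orders below $100$, Ang and Ma \cite{AngMa} studied the symmetric case, and Leung and Schmidt \cite{LeungSchmidt} described the structure for a fixed weight. Tan \cite{Tan} excluded infinite families of abelian groups by means of field descent and multipliers. For recent work on cyclic groups, see \cite{Tan2,Gordon,OpenAI}.

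\medskip

These methods produce necessary conditions, and one would like to know when no further condition remains to be found. The model for such an answer is Kraemer's theorem \cite{Kraemer}: an abelian group of order $4^e$ admits weight $4^e$ exactly when it satisfies the exponent bound of Turyn \cite{Turyn}. For nonabelian $2$-groups, Applebaum et al.\ \cite{Applebaum} asked whether large cyclic and dihedral quotients are the only obstructions, and confirmed this up to order $256$. We know of no comparable criterion for weighing matrices at an odd prime, even for abelian groups.

\medskip

In this paper we obtain such a criterion for all groups of odd prime power order. Theorem~\ref{main} states that, for $e\ge1$, a $p$-group $G$ of odd order admits weight $p^{2e}$ if and only if
$$|G|>p^{2e}\qquad\text{and}\qquad p^e\exp(G/G')\le |G|.$$
So the answer depends only on the order of $G$ and the exponent of its abelianization. We also treat abelian groups of any order $v$ and any weight $s^2$. Let $c(s)$ be the product of the numbers $(p+3)/2$ over the odd primes $p$ dividing $s$; note that $c(s)\le s$. Theorem~\ref{abelian} states that, if $v\ge c(s)s^2$, then the condition
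$$s \ \text{ divides }\ \gcd(2,v)\,v/\exp(G)$$
is sufficient for existence. It is also necessary when $s$ is self-conjugate modulo $\exp(G)$. All existence proofs are constructive.

\medskip

Several ingredients come from earlier work. Splitting along a central subgroup $C_p\times C_p$ is the hyperplane method of McFarland \cite{McFarland}, in the recursive form of Davis and Jedwab \cite{DavisJedwab}. Orthogonal families are taken from \cite{LeungSchmidt}. The matrix product in Lemma~\ref{noncentral} is the $p\times p$ version of Golay's recursion \cite{Golay}. The main new step is to transport that product into the group ring along a \emph{noncentral} normal subgroup $C_p\times C_p$, with enough control of the support to fit the resulting pieces together.

\medskip

We do not treat nonabelian $2$-groups, and we obtain nothing new for cyclic groups. Previously known statements quoted without proof are labeled ``Result''.

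\section{Preliminaries}

All groups are finite, $C_v$ is the cyclic group of order $v$, and $G'$ is the commutator subgroup of $G$. A subset of $G$ is identified with the sum of its elements in $\Z[G]$. For $X=\sum a_gg$ we write $X^{(-1)}=\sum a_gg^{-1}$, and we call $X$ \textbf{ternary} if every $a_g$ lies in $\{0,\pm1\}$. Then $G$ admits weight $n$ if and only if $DD^{(-1)}=n$ for some ternary $D\in\Z[G]$; we call $D$ itself a weighing matrix. A group admits every weight that one of its subgroups admits.

\medskip

Let $K$ be normal in $G$. The \textbf{lift} of $Y\in\Z[G/K]$ is the element $\widetilde Y\in\Z[G]$ whose coefficient at $g$ is the coefficient of $gK$ in $Y$. Lifts of ternary elements are ternary, and
\begin{equation}\label{lift}
\widetilde 1=K,\qquad \widetilde Y\,\widetilde Z=|K|\,\widetilde{YZ}.
\end{equation}

\begin{defi}
An \textbf{orthogonal family of weight} $n$ in $G$ is a list of ternary elements $X_1,\dots,X_t\in\Z[G]$, some of which may be zero, such that $X_iX_j^{(-1)}=0$ for $i\ne j$ and $\sum_i X_iX_i^{(-1)}=n$.
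\end{defi}

Expanding $DD^{(-1)}$ gives the following.

\begin{lem}\label{place}
Let $X_1,\dots,X_t$ be an orthogonal family of weight $n$ in $G$. Suppose that $g_i\in G$ commutes with $X_iX_i^{(-1)}$ for each $i$, and that the $g_iX_i$ have pairwise disjoint supports. Then $D=\sum g_iX_i$ is a weighing matrix of weight $n$.
\end{lem}

A prime $p$ is \textbf{self-conjugate} modulo $u$ if some power of $p$ is congruent to $-1$ modulo the $p$-free part of $u$. An integer is self-conjugate if all its prime divisors are. In particular, $p$ is self-conjugate modulo every power of $p$.

\begin{re}[Turyn \cite{Turyn}]\label{turyn}
Let $\zeta_u$ be a primitive $u$-th root of unity and let $p$ be self-conjugate modulo $u$. If $x\in\Z[\zeta_u]$ and $p^{2e}$ divides $x\overline x$, then $p^e$ divides $x$.
\end{re}

\begin{re}[Ma \cite{Ma}]\label{ma}
Let $H$ be abelian with a nontrivial cyclic Sylow $p$-subgroup, and let $\gamma\in H$ have order $p$. If $Y\in\Z[H]$ and $p^e$ divides $\chi(Y)$ for all characters $\chi$ of $H$, then $Y=p^eY_1+\langle\gamma\rangle Y_2$ with $Y_1,Y_2\in\Z[H]$.
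\end{re}

These two results give the exponent bound in the usual way.

\begin{lem}\label{bound}
Let $G$ admit a weight divisible by $p^{2e}$. Let $H=G/K$ be an abelian quotient with cyclic Sylow $p$-subgroup such that $p$ is self-conjugate modulo $\exp(H)$. Then $p^e\le2|K|$. If $p\nmid|H|$, then $p^e\le|K|$.
\end{lem}

\begin{proof}
The image $Y\in\Z[H]$ of the weighing matrix is invertible in $\Q[H]$, and its coefficients are at most $|K|$ in absolute value. By Result~\ref{turyn}, $p^e$ divides all its character values. If $p\nmid|H|$, Fourier inversion shows that $p^e$ divides $Y\neq0$. Otherwise $p^e$ divides $(1-\gamma)Y\ne0$ by Result~\ref{ma}, and the coefficients of this element are at most $2|K|$ in absolute value.
\end{proof}

\begin{re}[{\cite[III.7.5 and I.14.9]{Huppert}}]\label{groups}
Let $p$ be odd and let $G$ be a $p$-group.
\begin{enumerate}[\normalfont(a)]
\item Every noncyclic normal subgroup of $G$ contains a subgroup $C_p\times C_p$ that is normal in $G$.
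\item If $G$ is noncyclic and $\langle a\rangle$ has index $p$, then $G=\langle a\rangle\rtimes C_p$ and $|G'|\le p$. Consequently $x\mapsto x^p$ is a homomorphism of $G$ onto $\langle a^p\rangle$.
\end{enumerate}
\end{re}

We need the following extension of part (b), for which we claim no novelty.

\begin{lem}\label{power}
Let $p$ be odd, let $G$ have order $p^{h+m}$ and exponent $p^h$ with $h\ge m$, and let $a\in G$ have order $p^h$. Then $x\mapsto x^{p^m}$ is a homomorphism of $G$ onto $\langle a^{p^m}\rangle$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $M$ be a maximal subgroup containing $a$. By induction, $y\mapsto y^{p^{m-1}}$ is a homomorphism on $M$. Its kernel $V$ is normal in $G$, and it induces an isomorphism $\varphi:M/V\to\langle a^{p^{m-1}}\rangle$. For $x\in G$ we have $x^{p^m}=\varphi(x^pV)$. If $xV$ generated $G/V$, then $x^{p^m}$ would have order $p^{h-m+1}$ and $x$ would have order $p^{h+1}$. So $G/V$ is noncyclic. Now apply Result~\ref{groups}(b) to $G/V$ and $aV$.
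\end{proof}

In the situation of Lemma~\ref{power}, every subgroup of $\langle a^{p^m}\rangle$ is normal in $G$, and the equation
\begin{equation}\label{mu}
x^{p^m}=a^{p^m\mu(x)}
\end{equation}
defines a homomorphism $\mu:G\to\Z/p^{h-m}\Z$ with $\mu(a)=1$. Its kernel has order $p^{2m}$ and exponent dividing $p^m$. If $h>m$, the kernel of $\mu$ modulo $p^{h-m-1}$ has order $p^{2m+1}$ and exponent dividing $p^{m+1}$.

\begin{cor}\label{maximal}
Let $p$ be odd, $k\ge1$, $|G|=p^{2k+1}$ and $\exp(G)\le p^{k+1}$.
\begin{enumerate}[\normalfont(a)]
\item Every subgroup $C_p\times C_p$ of $G$ lies in a maximal subgroup of exponent at most $p^k$.
\item If $Z(G)$ is cyclic and $N$ is its subgroup of order $p$, then $\exp(G/N)\le p^k$.
\end{enumerate}
\end{cor}

\begin{proof}
Both claims are clear if $\exp(G)\le p^k$. Otherwise $x\mapsto x^{p^k}$ is a homomorphism whose kernel is maximal and whose image is a normal, hence central, subgroup of order $p$.
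\end{proof}

\section{Blocks}

In this section $G$ is a $p$-group and $N=\langle\gamma\rangle$ is a central subgroup of order $p$. We write $X\equiv Y$ if $X-Y$ lies in the ideal $N\Z[G]$.

\begin{defi}
A \textbf{block system of weight} $w$, relative to $N$, is a list of subsets $R_1,\dots,R_t$ of $G$, each meeting every coset of $N$ at most once, such that
$$R_iR_j^{(-1)}\equiv0\quad(i\ne j),\qquad \sum_iR_iR_i^{(-1)}\equiv w.$$
It is \textbf{full} if each $R_i$ meets every coset of $N$. A system with one member is a \textbf{block}.
\end{defi}

Comparing the coefficients of $1$ and $\gamma$ shows that $w=\sum|R_i|$. Hence a full system has $pw/|G|$ members. A full block is a semiregular relative difference set, and full systems correspond to the building sets of \cite{DavisJedwab}.

\medskip

If $A\cong C_p\times C_p$ is a normal subgroup containing $N$, let $K_0,\dots,K_{p-1}$ be its subgroups of order $p$ other than $N$. Then
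\begin{equation}\label{K}
K_i^2=pK_i,\qquad K_iK_j=A\equiv0\quad(i\ne j),\qquad \sum_iK_i=p+A-N\equiv p.
\end{equation}
If $p$ is odd and $G$ is noncyclic, such an $A$ exists. Indeed, if $Z(G)$ is noncyclic, we can take $A$ central. If $Z(G)$ is cyclic, then the subgroup given by Result~\ref{groups}(a) contains $N$ and is not central. We treat the two possibilities in turn.

\begin{lem}\label{central}
Suppose that $A$ is central and that each $G/K_i$ has a block system of weight $w$ relative to $A/K_i$.
\begin{enumerate}[\normalfont(a)]
\item The lifts of all their members form a block system of weight $p^2w$ in $G$. It is full if the given systems are full.
\item Suppose that the $i$-th system is a single block with lift $R_i$, for every $i$. If $g_i\in G$ and the sets $g_iR_iA$ are pairwise disjoint, then $\sum g_iR_i$ is a block of weight $p^2w$.
\end{enumerate}
\end{lem}

\begin{proof}
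A coset of $K_i$ meets each of the $p$ cosets of $N$ in the corresponding coset of $A$ exactly once. This gives the intersection conditions. Lifts from $G/K_i$ are multiples of $K_i$, so lifts from different quotients are orthogonal modulo $N$ by (\ref{K}). Multiples of $A/K_i$ lift to multiples of $A$. So by (\ref{lift}) the lifts $R$ from $G/K_i$ are pairwise orthogonal modulo $N$ and satisfy $\sum RR^{(-1)}\equiv pwK_i$. Since the $K_i$ are central, both parts follow from (\ref{K}).
\end{proof}

The next lemma is our main tool for nonabelian groups.

\begin{lem}\label{noncentral}
Suppose that $A$ is not central, so that its centralizer $C$ has index $p$. Let $x_0,\dots,x_{p-1}$ and $y_0,\dots,y_{p-1}$ be transversals of $C$ in $G$, and let $c_1,\dots,c_r\in C$, where $r\ge0$. Suppose that the $p^{r+2}$ elements
\begin{equation}\label{words}
x_i\,c_1^{i_1}\cdots c_r^{i_r}\,y_j\qquad(0\le i,i_1,\dots,i_r,j\le p-1)
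\end{equation}
lie in distinct cosets of $A$. Then the union of these cosets contains a block of weight $p^{r+3}$.
\end{lem}

\begin{proof}
Put $K=K_0$. An element of $G$ that normalizes $K$ centralizes it, and therefore centralizes $A=NK$. Thus $G/C$ permutes $K_0,\dots,K_{p-1}$ regularly, and (\ref{K}) gives
\begin{equation}\label{conj}
KxK\equiv0\quad(x\notin C),\qquad \sum_ix_iKx_i^{-1}\equiv p.
\end{equation}
For a $p\times p$ matrix $W$ over $\Z[C]$, let $W^\dagger$ have entries $W_{ji}^{(-1)}$. Suppose that $WW^\dagger\equiv wI$, and put $R=\sum_{i,j}x_iKW_{ij}y_j$. As $K$ is central in $C$, (\ref{conj}) yields
\begin{equation}\label{transport}
\begin{split}
RR^{(-1)}&=\sum_{i,j,k,l}x_iW_{ij}\,Ky_jy_l^{-1}K\,W_{kl}^{(-1)}x_k^{-1}\\
&\equiv p\sum_{i,k}x_iK(WW^\dagger)_{ik}\,x_k^{-1}\equiv pw\sum_ix_iKx_i^{-1}\equiv p^2w.
\end{split}
\end{equation}
Now let $F=(\gamma^{ij})$ and $\Delta_k=\operatorname{diag}(1,c_k,\dots,c_k^{p-1})$. Then $FF^\dagger\equiv pI$ and $\Delta_k\Delta_k^\dagger=I$. So we may take
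$$W=F\Delta_1F\Delta_2\cdots F\Delta_rF,\qquad w=p^{r+1}.$$
With this choice, $R$ is the sum of the sets $x_iKc_1^{i_1}\cdots c_r^{i_r}y_j$, each multiplied by a power of $\gamma$. Each set consists of $p$ elements that are distinct modulo $N$ and lie in the coset of $A$ containing (\ref{words}). Hence $R$ is a block.
\end{proof}

We will use the following fact repeatedly. If $A\le V\le G$ and $|V:A|=p^r$, then a composition series of $V/A$ provides $c_1,\dots,c_r\in V$ whose products $c_1^{i_1}\cdots c_r^{i_r}$, with $0\le i_k\le p-1$, form a transversal of $A$ in $V$. We call these elements a \textbf{base} of $V/A$.

\begin{lem}\label{full}
Let $p$ be odd. Then $G$ has a full block in each of the following cases.
\begin{enumerate}[\normalfont(a)]
\item $A$ is not central, and either $|G|=p^3$ or $G/A$ is noncyclic.
\item $G$ is noncyclic, $Z(G)$ is cyclic, and either $|G|=p^3$ or $p\exp(G)<|G|$.
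\end{enumerate}
\end{lem}

\begin{proof}
(a) If $|G|=p^3$, take $x\notin A=C$ and use (\ref{transport}) with $W=I$ and $x_i=y_i=x^i$. Since $p$ is odd, $\sum_i x^iK_0x^i$ is a full block. If $G/A$ is noncyclic, choose a maximal subgroup $M\ne C$ containing $A$, and put $V=M\cap C$. Choose $x\in M\setminus V$ and $y\notin M\cup C$. Then the elements $x^iy^j$ form a transversal of $V$. Apply Lemma~\ref{noncentral} with $x_i=x^i$, $y_j=y^j$ and a base of $V/A$.

(b) Here $A$ exists and is not central. By (a) we may assume that $|G|\ge p^4$ and that $G/A$ is generated by some $tA$. Then $t^p$ lies in $C\setminus A$, so it is a nontrivial central element. Hence $N\le\langle t\rangle$, and $t$ has order at least $p|G/A|=|G|/p$. This contradicts the hypothesis.
\end{proof}

For abelian groups, the next theorem is due to Davis \cite{Davis}; see also Ma and Schmidt \cite{MaSchmidt}.

\begin{thm}\label{rds}
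Let $p$ be odd, $|G|=p^{2k+1}$ and $\exp(G)\le p^{k+1}$. Then $G$ has a full block relative to each central subgroup $N$ of order $p$.
\end{thm}

\begin{proof}
For $k=0$ take $\{1\}$. Let $k\ge1$, so that $G$ is noncyclic. If $Z(G)$ is cyclic, apply Lemma~\ref{full}(b). Otherwise take $A$ central, and let $M\ge A$ be as in Corollary~\ref{maximal}(a). By induction on $k$, each $M/K_i$ has a full block. Apply Lemma~\ref{central}(b) with a transversal $g_0,\dots,g_{p-1}$ of $M$.
\end{proof}

The following variant, in which $p=2$ is allowed, is essentially contained in \cite{DavisJedwab}.

\begin{lem}\label{system}
If $G$ is abelian and $p^k\exp(G)\le|G|\le p^{2k+1}$, then $G$ has a full block system of weight $p^{2k}$ relative to each subgroup $N$ of order $p$.
\end{lem}

\begin{proof}
The case $k=0$ is trivial. Let $k\ge1$. If $|G|\le p^{2k}$, the groups $G/K_i$ satisfy the hypothesis for $k-1$, and Lemma~\ref{central}(a) applies. If $|G|=p^{2k+1}$, then $N$ lies in a subgroup $M$ of index $p$ and exponent at most $p^k$. By the first case, $M$ has a full system with $p$ members. Translate them into the $p$ cosets of $M$ and take the union.
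\end{proof}

We finish this section with two ways of passing from blocks to orthogonal families. Let $p$ be odd. The quadratic Gauss sum $L=\sum_{x=1}^{p-1}\left(\frac xp\right)\gamma^x$ satisfies $LN=0$ and $LL^{(-1)}=p-N$.

\begin{lem}\label{gauss}
Let $R$ be a block of weight $p^{2e-1}$. Then $LR$ is ternary with support in $RN$, and
$$(LR)(LR)^{(-1)}=p^{2e}(1-N/p).$$
If $E$ is a weighing matrix of weight $p^{2e-2}$ in $G/N$, then $\widetilde E\widetilde E^{(-1)}=p^{2e-1}N$, and $\widetilde E$, $LR$ is an orthogonal family of weight $p^{2e}$.
\end{lem}

\begin{proof}
The element $LR$ is ternary because $R$ meets each coset of $N$ at most once. The identities follow from $LN=0$, $LL^{(-1)}=p-N$ and (\ref{lift}).
\end{proof}

For example, $\{b^x\gamma^{x^2}:0\le x\le p-1\}$ is a full block of $N\times\langle b\rangle\cong C_p\times C_p$. Taking $E=1$, we obtain:
\begin{equation}\label{base}
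\text{$C_p\times C_p$ has an orthogonal family $N$, $LR$ of weight $p^2$.}
\end{equation}

\begin{lem}\label{pair}
Let $p$ be odd, $e\ge2$, and let $A\cong C_p\times C_p$ be central in $G$. Suppose that for each of the $p+1$ subgroups $K<A$ of order $p$, the group $G/K$ has a full block system of weight $p^{2e-2}$ relative to $A/K$, with $t$ members. Suppose also that $G/A$ has an orthogonal family of weight $p^{2e-4}$ with $t'$ members. Then $G$ has an orthogonal family of weight $p^{2e}$ with $t'+t(p+1)/2$ members.

If $t=t'=1$, its members $X_0,\dots,X_{(p+1)/2}$ satisfy $X_0X_0^{(-1)}=p^{2e-2}A$ and $X_iX_i^{(-1)}\in\Z[A]$ for all $i$.
\end{lem}

\begin{proof}
Call the subgroups $K_0,\dots,K_p$, and put $\ep=A/p^2$ and $\ep_i=K_i/p-\ep$. These are pairwise orthogonal central idempotents with sum $1$. Let $R_{i,1},\dots,R_{i,t}$ be the lifts of the members of the system in $G/K_i$. Each is a union of cosets of $K_i$ with exactly $p$ elements in every coset of $A$. Therefore
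$$R_{i,l}=R_{i,l}\ep_i+G/p.$$
Since $A\ep_i=0$, equation (\ref{lift}) gives
$$R_{i,l}R_{i,l'}^{(-1)}\ep_i=0\quad(l\ne l'),\qquad\sum_lR_{i,l}R_{i,l}^{(-1)}\ep_i=p^{2e}\ep_i.$$
For $0\le j\le(p-1)/2$ and $1\le l\le t$, the element
$$R_{2j,l}-R_{2j+1,l}=R_{2j,l}\ep_{2j}-R_{2j+1,l}\ep_{2j+1}$$
is a difference of two sets, hence ternary. These elements $X$ are pairwise orthogonal, and $\sum XX^{(-1)}=p^{2e}(1-\ep)$. The lifts of the family in $G/A$ are multiples of $A$ and contribute the remaining $p^{2e}\ep$. If $t=1$, the $j$-th difference has $XX^{(-1)}=p^{2e}(\ep_{2j}+\ep_{2j+1})$, which proves the last claim.
\end{proof}

\section{Results}

Our main theorem is the following.

\begin{thm}\label{main}
Let $p$ be an odd prime, let $G$ be a $p$-group, and let $e\ge1$. There is a $G$-invariant $W(|G|,p^{2e})$ if and only if
$$|G|>p^{2e}\qquad\text{and}\qquad p^e\exp(G/G')\le|G|.$$
\end{thm}

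Necessity is quickly settled. The weight is at most $|G|$, and equality is impossible because two $\pm1$ vectors of odd length are never orthogonal. Choose $K$ with $G/K$ cyclic of order $\exp(G/G')$. Lemma~\ref{bound} gives $p^e\le2|K|$, and so $p^e\le|K|$.

The first two subsections prove sufficiency, according as $p^e\exp(G)\le|G|$ or not. In both, $p$ is odd. The third subsection concerns abelian groups of arbitrary order.

\subsection{Groups of Small Exponent}

\begin{prop}\label{small}
Let $e\ge0$ and let $G$ be a $p$-group with $|G|>p^{2e}$ and $p^e\exp(G)\le|G|$. Then $G$ admits weight $p^{2e}$.
\end{prop}

\begin{proof}
We use induction on $e$. For $e=0$ take $D=1$. Let $e\ge1$. If $|G|>p^{2e+1}$ and $p^e\exp(G)<|G|$, every maximal subgroup satisfies the hypothesis. If $|G|>p^{2e+1}$ and $p^e\exp(G)=|G|$, the remark after (\ref{mu}), with $m=e$, gives a subgroup of order $p^{2e+1}$ that satisfies it. So we may assume that
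$$|G|=p^{2e+1},\qquad\exp(G)\le p^{e+1}.$$
Choose a central subgroup $N$ of order $p$ and a normal subgroup $A\cong C_p\times C_p$ containing it, with $A$ central if $Z(G)$ is noncyclic. If $e=1$, place the two members of (\ref{base}) in different cosets of $A$ and use Lemma~\ref{place}. From now on $e\ge2$.

\medskip\noindent\textbf{Case 1: $Z(G)$ is noncyclic.}
Let $M\ge A$ be a maximal subgroup of exponent at most $p^e$. For every $K<A$ of order $p$, the group $M/K$ has a full block by Theorem~\ref{rds}. The group $M/A$ admits weight $p^{2e-4}$ by induction. Lemma~\ref{pair} gives an orthogonal family in $M$ with $(p+3)/2\le p$ members $X_i$, and each $X_iX_i^{(-1)}$ is central in $\Z[G]$. Place the members in different cosets of $M$.

\medskip\noindent\textbf{Case 2: $Z(G)$ is cyclic.}
Let $C$ be the centralizer of $A$. By Corollary~\ref{maximal}(b), $\exp(G/N)\le p^e$. As $|G/A|=p^{2e-1}>p^e$, the group $G/A$ is noncyclic. So there is a maximal subgroup $M\ne C$ containing $A$. By induction, $M/N$ has a weighing matrix $E$ of weight $p^{2e-2}$. Choose $u\in C\setminus M$. We claim that $M\cup uM$ contains a block $R$ of weight $p^{2e-1}$. Given this, $LR+u^2\widetilde E$ is the required matrix, by Lemmas~\ref{gauss} and~\ref{place}.

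The subgroup $A$ is not central in $M$. If $M/A$ is noncyclic, then $M$ has a full block by Lemma~\ref{full}(a), and this proves the claim. Otherwise $2e-2\le e$. So $e=2$, and $M/A$ is generated by an element $tA$ of order $p^2$ with $t\notin C$. Put
$$y_j=t^j,\qquad x_i=t^{(p+1)i}\quad(0\le i\le p-2),\qquad x_{p-1}=ut^{-1}.$$
Both lists are transversals of $C$. The integers $(p+1)i+j$ with $i\le p-2$ are distinct and lie in $[0,p^2-3]$, while $x_{p-1}y_j\in uM$. So the $x_iy_j$ are distinct modulo $A$, and Lemma~\ref{noncentral} with $r=0$ gives a block of weight $p^3$ in $M\cup uM$.
\end{proof}

\subsection{Groups of Large Exponent}

When $p^e\exp(G)>|G|$, the hypothesis of Theorem~\ref{main} forces a large cyclic subgroup to meet $G'$. We build one block for each composition factor of a suitable part of this intersection, and separate the supports by the homomorphism $\mu$ of (\ref{mu}).

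\begin{prop}\label{digits}
Let $G$ have order $p^{h+m}$ and exponent $p^h$, where $h\ge m+3$. Let $a$ have order $p^h$, and suppose that $N=\langle a^{p^{h-1}}\rangle$ lies in $G'$. Put $q=p^{h-m-1}$. For a proper subset $I$ of $\{1,\dots,h-m-2\}$, let
$$T=\Big\{x+\sum_{l\in I}z_lp^l:\ 0\le x\le2p-2,\ 0\le z_l\le p-1\Big\}.$$
Then $G$ has a block $R$ of weight $p^{2m+|I|+1}$, relative to $N$, such that $\mu(R)\subseteq T$ modulo $q$.
\end{prop}

\begin{proof}
Since $I$ is a proper subset,
$$\max T\le(2p-2)+(q-p)-(p-1)p<q.$$
Hence the sets $T+iq$, $0\le i\le p-1$, are pairwise disjoint in $\Z/pq\Z$, which is the range of $\mu$.

The group $G$ is nonabelian, so $m\ge1$; we use induction on $m$. The subgroup $N$ is normal, hence central. Choose a normal subgroup $A\cong C_p\times C_p$ containing $N$. It lies in $\Omega=\ker\mu$, which has order $p^{2m}$.

\medskip\noindent\textbf{Case 1: $A$ is central.}
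We have $K_i\cap\langle a\rangle=1$. So $G/K_i$, with the element $aK_i$, satisfies the hypothesis with $(h,m-1)$ in place of $(h,m)$. Let $\mu_i$ be its homomorphism (\ref{mu}). For $x\in G$ we have $x^{p^{m-1}}\in a^{p^{m-1}\mu_i(xK_i)}K_i$. Taking $p$-th powers shows that $\mu(x)$ is the reduction of $\mu_i(xK_i)$ modulo $pq$. By induction, $G/K_i$ has a block of weight $p^{2m+|I|-1}$ whose lift $R_i$ satisfies $\mu(R_i)\subseteq T$ in $\Z/pq\Z$. The sets $a^{iq}R_iA$ are then pairwise disjoint, and Lemma~\ref{central}(b) gives the block.

\medskip

In the other two cases $A$ has a centralizer $C$ of index $p$, and we apply Lemma~\ref{noncentral} with $r=2m-2+|I|$. The last $|I|$ of the $c_k$ are the elements $a^{p^l}\in C$ with $l\in I$. They contribute a factor $a^z$ to (\ref{words}), where $z=\sum_{l\in I}z_lp^l$ is divisible by $p$.

\medskip\noindent\textbf{Case 2: $\Omega\le C$.}
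As $G=\Omega\langle a\rangle$, we have $a\notin C$. Take $x_i=a^{i(1+q)}$ and $y_j=a^j$, and let the first $2m-2$ of the $c_k$ be a base of $\Omega/A$. On the element (\ref{words}), $\mu$ takes the value
$$(i+j+z)+iq,\qquad i+j+z\in T.$$
This value determines $i$, then $j+z$, and then $j$ and the $z_l$. Once these are known, the coset of (\ref{words}) modulo $A$ determines the exponents of the base. So the elements (\ref{words}) are distinct modulo $A$.

\medskip\noindent\textbf{Case 3: $\Omega\not\le C$.}
Choose $t\in\Omega\setminus C$ and $a_0\in a\Omega\cap C$. Take $x_i=t^ia^{iq}$ and $y_j=t^j$. Let the first $2m-3$ of the $c_k$ be a base of $(\Omega\cap C)/A$, and let the next one be $a_0$. If $a_0$ has exponent $x$ in (\ref{words}), then $\mu$ takes the value
$$(x+z)+iq,\qquad x+z\in T.$$
This determines $i$, $x$ and the $z_l$. The coset of (\ref{words}) modulo $C$ determines $i+j$ modulo $p$, and hence $j$. As before, the elements (\ref{words}) are distinct modulo $A$.

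\medskip

In Cases 2 and 3 the block has weight $p^{r+3}=p^{2m+|I|+1}$, and its $\mu$-values lie in $T$ modulo $q$.
\end{proof}

The remaining part of the matrix comes from the next lemma.

\begin{lem}\label{family}
Let $U$ be a normal subgroup of a $p$-group $H$, with $|U|=p^{2m}$, $\exp(U)\le p^m$ and $m\ge1$. Then $U$ has an orthogonal family $X_0,\dots,X_{(p+1)/2}$ of weight $p^{2m}$ such that $X_0X_0^{(-1)}$ is central in $\Z[H]$ and every $X_iX_i^{(-1)}$ commutes with $g^p$ for all $g\in H$.
\end{lem}

\begin{proof}
If $m=1$, use (\ref{base}) with $N$ central in $H$, and pad the family with zeros. Let $m\ge2$.

If $Z(U)$ is cyclic, its subgroup $N$ of order $p$ is central in $H$. The group $U$ has a full block by Lemma~\ref{full}(b), and $U/N$ admits weight $p^{2m-2}$ by Proposition~\ref{small}. Use Lemma~\ref{gauss}, again padding with zeros.

If $Z(U)$ is noncyclic, it contains a subgroup $A\cong C_p\times C_p$ that is normal in $H$, by Result~\ref{groups}(a). Theorem~\ref{rds} and Proposition~\ref{small} show that Lemma~\ref{pair} applies to $U$ with $t=t'=1$. The element $A$ is central in $\Z[H]$. The centralizer of $A$ has index at most $p$ in $H$, so it contains all $p$-th powers.
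\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ satisfy the two conditions. Write $\exp(G)=p^h$ and $|G|=p^{h+m}$, and let $a$ have order $p^h$. By Proposition~\ref{small} we may assume that $J=e-m\ge1$. The two conditions now read
\begin{equation}\label{hyp}
h-m\ge2J+1,\qquad\exp(G/G')\le p^{h-J}.
\end{equation}
For $0\le j\le J$, put $N_j=\langle a^{p^{h-j}}\rangle$. By (\ref{hyp}), $N_J\le G'$, and in particular $m\ge1$. By Lemma~\ref{power}, $N_j$ is normal, and $G_j=G/N_j$ has order $p^{h-j+m}$ and exponent $p^{h-j}$, attained by $aN_j$. The homomorphism (\ref{mu}) of $G_j$ is the reduction of $\mu$ modulo $p^{h-j-m}$. As $h-J-m\ge J+1$, the reduction $\lambda$ of $\mu$ modulo $p^{J+1}$ is defined on every $G_j$. Put $\ep_j=N_j/p^j$. The central idempotents $\ep_0-\ep_1,\dots,\ep_{J-1}-\ep_J,\ep_J$ are pairwise orthogonal and have sum $1$.

\medskip\noindent\textbf{Step 1: the idempotents $\ep_{j-1}-\ep_j$.}
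Let $1\le j\le J$. We apply Proposition~\ref{digits} to $G_{j-1}$, with $N=N_j/N_{j-1}$ and
$$I=\{1,\dots,J-j\}\cup\{J+1,\dots,2J-j\}.$$
This is allowed, because $(h-j+1)-m-2\ge2J-j\ge J$ and $I$ omits $J-j+1$. We get a block $R$ of weight $p^{2m+2(J-j)+1}=p^{2(e-j+1)-1}$. The modulus $q=p^{h-j-m}$ is divisible by $p^{J+1}$, and the positions above $J$ in $I$ do not affect $\lambda$. Therefore
$$\lambda(R)\subseteq[0,\ p^{J-j+1}+p-2].$$
Let $Y_j\in\Z[G]$ be the lift of $LR$. The $\lambda$-values on its support lie in the same interval. By Lemma~\ref{gauss} and (\ref{lift}),
$$Y_j=Y_j(\ep_{j-1}-\ep_j),\qquad Y_jY_j^{(-1)}=p^{2e}(\ep_{j-1}-\ep_j).$$

\medskip\noindent\textbf{Step 2: the idempotent $\ep_J$.}
Apply Lemma~\ref{family} to $H=G_J$ and the kernel $U$ of its homomorphism (\ref{mu}). Let $Z_0,\dots,Z_{(p+1)/2}\in\Z[G]$ be the lifts of the members. They are pairwise orthogonal, $\lambda$ vanishes on their supports, and
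$$Z_i=Z_i\ep_J,\qquad\sum_iZ_iZ_i^{(-1)}=p^{2m+J}N_J=p^{2e}\ep_J.$$
Thus the $Y_j$ and $Z_i$ together form an orthogonal family of weight $p^{2e}$ in $G$.

\medskip\noindent\textbf{Step 3: separating the supports.}
Put
$$D=\sum_{l=1}^Ja^{p^l+1}\,Y_{J-l+1}+aZ_0+a^pZ_1+\sum_{i=2}^{(p+1)/2}a^{(i+1)p}Z_i.$$
The $Y_jY_j^{(-1)}$ and $Z_0Z_0^{(-1)}$ are central, and the other $Z_iZ_i^{(-1)}$ commute with $a^p$. So the commutation hypothesis of Lemma~\ref{place} holds.

Represent the values of $\lambda$ by $1,\dots,p^{J+1}$. The $l$-th term of the first sum has its values in $[p^l+1,\ 2p^l+p-1]$. Since $2p^l+p-1<p^{l+1}$, these intervals are pairwise disjoint. The other terms have the single values
$$1,\quad p,\quad 3p,\quad 4p,\quad\dots,\quad p(p+3)/2.$$
These are distinct and at most $p^2$, and none lies in $[p+1,3p-1]$. So they avoid all the intervals. The supports are therefore pairwise disjoint, and $D$ is a weighing matrix of weight $p^{2e}$.
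\end{proof}

Table~\ref{examples} gives some instances. Its last line shows that a nonabelian group can admit the square of the largest weight admitted by the corresponding abelian group $C_{p^h}\times C_{p^m}$.

\begin{table}[ht]
\centering
\caption{The largest power of an odd prime $p$ admitted as a weight}\label{examples}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
$G$ & weight\\ \hline
any group of order $p^d$ and exponent $p$ & $p^{2\lfloor(d-1)/2\rfloor}$\\ \hline
$C_{p^m}\times C_{p^m}$ & $p^{2m-2}$\\ \hline
$C_{p^h}\times C_{p^m}$, \ $h>m$ & $p^{2m}$\\ \hline
$\langle a,b\mid a^{p^h}=b^{p^m}=1,\ b^{-1}ab=a^{1+p^{h-m}}\rangle$, \ $h>3m$ & $p^{4m}$\\ \hline
\end{tabular}
\end{table}

\begin{cor}
Let $G$ be solvable and let $s$ be odd. Suppose that, for each prime power $p^e>1$ exactly dividing $s$, a Sylow $p$-subgroup $P$ of $G$ satisfies $|P|>p^{2e}$ and $p^e\exp(P/P')\le|P|$. Then $G$ admits weight $s^2$.
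\end{cor}

\begin{proof}
By Hall's theorem on Sylow systems, there are Sylow subgroups $P_1,\dots,P_r$ such that every element of $G$ is uniquely a product $g_1\cdots g_r$ with $g_i\in P_i$. Choose $D_i\in\Z[P_i]$ by Theorem~\ref{main}, with $D_i=1$ for primes not dividing $s$. Then $D_1\cdots D_r$ is ternary and has weight $s^2$.
\end{proof}

\subsection{Abelian Groups}

We now allow composite weights and Sylow subgroups that are too small to carry a weighing matrix on their own. Put $c_2=1$ and $c_p=(p+3)/2$ for odd primes $p$, so that $c(s)=\prod_{p\mid s}c_p$.

\begin{lem}\label{sylow}
Let $e\ge1$ and let $P$ be a nontrivial abelian $p$-group with $|P|\le p^{2e}$. Suppose that $p^e$ divides $\gcd(2,p)|P|/\exp(P)$. Then $P$ has an orthogonal family of weight $p^{2e}$ with at most $c_pp^{2e}/|P|$ members.
\end{lem}

\begin{proof}
We use induction on $e$. Put $t=p^{2e}/|P|$.

Let $p$ be odd. For $e=1$ we have $P\cong C_p\times C_p$, and (\ref{base}) applies. For $e\ge2$ choose $A\cong C_p\times C_p$ in $P$. By Lemma~\ref{system}, each $P/K$ with $K<A$ of order $p$ has a full system of weight $p^{2e-2}$ with $t$ members. Moreover $p^{e-2}\exp(P/A)\le|P/A|$ and $|P/A|\ge p^{e-1}$. If $|P/A|>p^{2e-4}$, then $P/A$ admits weight $p^{2e-4}$ by Proposition~\ref{small}. Otherwise $e\ge3$, and by induction $P/A$ has a family of that weight with at most $c_pt/p^2$ members. In both cases Lemma~\ref{pair} applies with $t'\le t$, and gives at most $c_pt$ members.

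Let $p=2$, and suppose first that $|P|\le2^{2e-1}$. Choose $N=\langle\gamma\rangle$ of order $2$. By Lemma~\ref{system} there is a full system $R_1,\dots,R_{t/2}$ of weight $4^{e-1}$. The elements $X=(1-\gamma)R_l$ are ternary and pairwise orthogonal, with $\sum XX^{(-1)}=4^e(1-N/2)$. The group $P/N$ has a family of weight $4^{e-1}$ with at most $t/2$ members. For $e=1$ this is trivial, and for $e\ge2$ it follows by induction. Adjoining the lifts of these members gives the required family. Finally, if $|P|=4^e$, then $\exp(P)\le2^{e+1}$, so $P$ has a subgroup of index $2$ and exponent at most $2^e$. Its family has at most two members, and we place them in different cosets.
\end{proof}

\begin{thm}\label{abelian}
Let $G$ be an abelian group of order $v$ and let $s$ be a positive integer. Consider the condition
\begin{equation}\label{cond}
s\ \text{ divides }\ \gcd(2,v)\,v/\exp(G).
\end{equation}
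\begin{enumerate}[\normalfont(a)]
\item If {\normalfont(\ref{cond})} holds and $v\ge c(s)s^2$, then there is a $G$-invariant $W(v,s^2)$.
\item If $s$ is self-conjugate modulo $\exp(G)$ and there is a $G$-invariant $W(v,s^2)$, then {\normalfont(\ref{cond})} holds.
\end{enumerate}
\end{thm}

\begin{proof}
Let $p^e>1$ exactly divide $s$. Write the Sylow $p$-subgroup of $G$ as $C_{p^h}\times K$, where $p^h$ is its exponent. Part (b) follows by applying Lemma~\ref{bound} to $G/K$ for each such $p$.

For (a), put $k=e$ if $p$ is odd and $k=e-1$ if $p=2$. By (\ref{cond}), $h\ge1$ and $K$ has a subgroup $Q$ of order $p^k$. The subgroup $P_p=C_{p^{\min(h,e)}}\times Q$ has exponent $p^{\min(h,e)}$ and satisfies the hypothesis of Lemma~\ref{sylow}. Let $H$ be the direct product of the $P_p$, and form all products with one factor from each of their orthogonal families. These products are ternary, and they form an orthogonal family of weight $s^2$ in $H$. Their number is at most
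$$c(s)s^2/|H|\le|G:H|.$$
Place them in different cosets of $H$ and apply Lemma~\ref{place}.
\end{proof}

When $s$ is a power of $2$ we have $c(s)=1$, and we recover Kraemer's theorem. For general $s$, the self-conjugate existence problem in abelian groups is reduced to the finitely many groups with $s^2\le v<c(s)s^2$. Theorem~\ref{main} decides the $p$-groups of odd order in this range; we do not decide the others. Part (a) needs no self-conjugacy, and it has the following consequence.

\begin{cor}
For all $s\ge1$ and $t\ge c(s)$, the group $C_s\times C_{st}$ admits weight $s^2$. In particular, every square is the number of nonzero entries of a two-dimensional perfect ternary array.
\end{cor}

\end{document}
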